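\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hf}{{}_2F_1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fractional Laplacians on ellipsoids via a residue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express $\Ds$, $s>0$, of a polynomial times $(1-Ax\cdot x)^s_+$ as the average of a residue at infinity. This gives short proofs, free of hypergeometric functions, of the theorems of Abatangelo, Jarohs, and Salda\~na on the torsion function of an ellipsoid and on the failure of the weak maximum principle in thin ellipsoids for $1<s<\frac32+\sqrt3$. The same formula shows that the principle fails in thin ellipsoids for every $s>1$, in every dimension $n\ge2$.
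\end{abstract}

\section{Introduction}

Ellipsoids are among the few domains in which Dirichlet problems for $\Ds$, the operator with symbol $|\xi|^{2s}$, have closed-form solutions. Abatangelo, Jarohs, and Salda\~na \cite{AJS} found such solutions and used them to disprove the maximum principle for a range of exponents $s>1$. This note derives their theorems from one contour integral.

Let $n\ge2$, let $A\in\R^{n\times n}$ be symmetric and positive definite, and put
\[
E:=\{x\in\R^n: Ax\cdot x<1\},\qquad w(x):=1-Ax\cdot x,\qquad
\cH^s_0(E):=\{u\in H^s(\R^n):u=0\text{ in }\R^n\setminus E\}.
\]
For $\beta>-1$, let $u_\beta:=w^\beta$ in $E$ and $u_\beta:=0$ elsewhere. With $d\theta$ the surface measure of $\partial E$, set
\begin{equation}\label{const}
\mu(d\theta):=\frac{d\theta}{|\theta|^{n+2s}|A\theta|},\qquad
k_{n,s}:=\frac{2^{2s-1}\Gamma(\frac n2+s)}{\pi^{n/2}},\qquad
\kappa:=\Gamma(1+s)\,k_{n,s}\,\mu(\partial E).
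\end{equation}
We write $\av f:=\mu(\partial E)^{-1}\int_{\partial E} f\,d\mu$ for the mean in $\theta$, and $b:=Ax\cdot\theta$. The first two results are \cite[Theorems 1.1 and 1.2]{AJS}.

\begin{theorem}\label{thm:torsion}
For every $s>0$ one has $\Ds u_s=\kappa>0$ pointwise in $E$, and $u_s$ is the only weak solution of this equation in $\cH^s_0(E)$.
\end{theorem}

\begin{theorem}\label{thm:powers}
Let $s>0$ and $j\in\Z$ with\footnote{This is the range of \cite[Corollaries 3.3 and 3.5]{AJS}. For integer $s$ the value $j=-s-1$ must be excluded: $u_{-1}$ is not integrable, and $1/w$ is not harmonic.} $s+j>-1$. If $j<0$, then $\Ds u_{s+j}=0$ in $E$. If $j\ge0$, then in $E$
\begin{equation}\label{powers}
\Ds u_{s+j}=\kappa\binom{s+j}{j}\sum_{k=0}^j(-1)^k\binom jk\frac{(s+\frac12)_k}{(\frac12)_k}\,\big\langle (w+b^2)^{j-k}\,b^{2k}\big\rangle ,
\end{equation}
which is a polynomial of degree $2j$. Here $(c)_k:=c(c+1)\cdots(c+k-1)$.
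\end{theorem}

A domain $\Omega$ has the \emph{positivity preserving property} if every $u\in\cH^s_0(\Omega)$ with $\Ds u\ge0$ in $\Omega$ is nonnegative. Denote by $E_a$ the ellipsoid with $A=\operatorname{diag}(1,\dots,1,a)$. The property is known to fail in eccentric $E_a$ in the following cases.
\begin{enumerate}[label=\it\roman*)]
\item For $s=n=2$, by Garabedian \cite{Gar}. Shapiro and Tegmark \cite{ST} gave a polynomial example.
\item For $n=2$ and $s=3,4$, by polynomial examples of Sweers \cite{Sw}.
\item For $n\ge2$ and $1<s<\frac32+\sqrt3$, by \cite[Theorems 1.3, 1.4, and 4.1]{AJS}. Numerical work in that paper reaches $s\approx3.8$ in the plane.
\end{enumerate}
We prove \emph{iii)} with the same quadratic ansatz as in \cite{AJS}, and with explicit coefficients.

\begin{theorem}\label{thm:quadratic}
Let $1<s<\frac32+\sqrt3$ and
\[
p(x):=(1-x_1)^2+\gamma(1-x_1)-\delta\Big(\sum_{k=2}^{n-1}x_k^2+ax_n^2\Big),\qquad
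\gamma:=\frac{2s(4s+1)}{(s+1)(4s^2-1)\,a},\quad \delta:=\frac{s}{(s+1)(2s+1)\,a}.
\]
There are $a_0>1$ and $\eps_0\in(0,1)$, depending only on $n$ and $s$, with the following property. For $a>a_0$ and $0<\eps<\eps_0a^{-2}$, the function $U_\eps:=(p-\eps)u_s$ lies in $\cH^s_0(E_a)$, takes both signs, and satisfies
\[
\Ds U_\eps\ge\kappa\,(\eps_0a^{-2}-\eps)>0\qquad\text{in }E_a.
\]
If $1<s<2$, the same is true with $\gamma=\delta=0$.
\end{theorem}

The introduction of \cite{AJS} describes $\gamma$, $\delta$, and the range of $\eps$ as independent of $a$, whereas the proof given there lets them depend on $a$. This dependence is unavoidable: no fixed positive value of any of the three works for all large $a$ (Remark~\ref{rem:dep}).

The authors of \cite{AJS} expected counterexamples for all larger $s$. Our formula confirms this with little extra work. To our knowledge the following result is new, apart from the cases listed above. It is not needed for the first three theorems.

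\begin{theorem}\label{thm:all}
For every $s>1$ there is $a_0=a_0(n,s)$ such that, for each $a>a_0$, some polynomial $P$ makes $Pu_s\in\cH^s_0(E_a)$ sign-changing with $\Ds(Pu_s)>0$ in $E_a$.
\end{theorem}

The proofs in \cite{AJS} restrict the operator to lines, building on Dyda \cite{Dy}, and then quote a hypergeometric identity from the Meijer $G$-function calculus of \cite{DKK}. The counterexample further needs recurrences, a separate computation for each term of $p$, asymptotics of hypergeometric functions, and a comparison of roots. The later account \cite[Section 2.3]{ADV} uses the same reduction to lines. For Riesz kernels there is another route, through Bessel and hypergeometric functions \cite{FMM}.

We keep the reduction to lines and the measure $\mu$ from \cite{AJS}, and we evaluate each line integral as a residue. Theorem~\ref{thm:torsion} then reduces to the fact that a binomial series starts with $1$. Theorem~\ref{thm:quadratic} needs the next two terms of that series, one Gaussian limit, and the completion of a square. The two tools are classical. Integration around a slit for kernels $|x-y|^{-\lambda}$ goes back at least to Carleman \cite{Ca}. Analytic continuation in the order is due to M.~Riesz \cite{Ri}, and it is used for related evaluations in \cite{ABBM,FMM}.

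Section~\ref{sec:not} fixes notation. Section~\ref{sec:eval} contains the residue formula and Theorems~\ref{thm:torsion} and~\ref{thm:powers}. The counterexamples are built in Section~\ref{sec:ce}, and the Gaussian limit is in the appendix.

\section{Notation and definitions}\label{sec:not}

\subsection{The fractional Laplacian}

For $\operatorname{Re}s>-1$ and $\phi\in C_c^\infty(\R^n)$, let $\Ds\phi$ be the bounded function with Fourier transform $|\xi|^{2s}\widehat\phi$. For integrable $u$, the distribution $\Ds u$ is $\phi\mapsto\int u\,\Ds\phi$. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item For $-1<s<0$, $\Ds$ is convolution with the Riesz kernel $2k_{n,s}\Gamma(-s)^{-1}|x|^{-n-2s}$ \cite[Chapter V, \S1]{St}.
\item For $s>0$, $\Ds$ acts on test functions as the hypersingular integral of a symmetric finite difference of order larger than $2s$ \cite{AJS2}. If $u$ is integrable and smooth in $E$, this integral is continuous in $E$ and, by Fubini's theorem, represents the distribution $\Ds u$ there. Hence a distributional identity $\Ds u=f$ in $E$, with $f$ continuous, holds pointwise.
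\item For $s>0$, the Fourier transform of $(1-|x|^2)_+^s$ is a multiple of $|\xi|^{-n/2-s}J_{n/2+s}(|\xi|)$, and so it is $O(|\xi|^{-s-(n+1)/2})$ \cite[Chapter IV]{SW}.
\end{enumerate}
By (F3) and a linear change of variables, $u_s\in\cH^s_0(E)$. Therefore $pu_s\in\cH^s_0(E)$ for every polynomial $p$.

\subsection{Chords of an ellipsoid}

For $x\in E$ and $\theta\in\partial E$ we have $w(x+\tau\theta)=w-2b\tau-\tau^2$, where $w=w(x)$. Call the two roots $\tau_-<0<\tau_+$, and define with principal powers
\[
\Phi(z):=\Big(1-\frac{\tau_-}{z}\Big)^s\Big(1-\frac{\tau_+}{z}\Big)^s,\qquad z\in\C\setminus[\tau_-,\tau_+].
\]
This function is holomorphic, and for large $|z|$
\begin{equation}\label{series}
\Phi(z)=\Big(1+\frac{2b}{z}-\frac{w}{z^2}\Big)^s=1+\frac{2sb}{z}+\frac{2s(s-1)b^2-sw}{z^2}+O(z^{-3}).
\end{equation}
The symbol $[z^k]$ denotes the coefficient of $z^k$ in a Laurent expansion at infinity.

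\section{Explicit evaluations}\label{sec:eval}

\begin{proposition}[Residue formula]\label{prop}
Let $s>0$ and let $p$ be holomorphic in a neighbourhood of $\overline E$ in $\C^n$. Then
\begin{equation}\label{residue}
\Ds(pu_s)=\kappa\,Tp\quad\text{in }E,\qquad
Tp(x):=\Big\langle\frac1{2\pi i}\oint p(x+z\theta)\,\Phi(z)\,\frac{dz}z\Big\rangle .
\end{equation}
The contour runs counterclockwise around $[\tau_-,\tau_+]$ at a small distance, independent of $x$ and $\theta$. If $p$ is a polynomial, enlarging the contour gives
\begin{equation}\label{coef}
Tp(x)=\big\langle[z^0]\;p(x+z\theta)\,\Phi(z)\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $-1<s<0$. In polar coordinates $\tau\theta$, with $\tau>0$ and $\theta\in\partial E$, the volume element is $\tau^{n-1}d\tau\,d\theta/|A\theta|$. Since $\mu$ is even, (F1) gives, for $u=pu_s$,
\begin{equation}\label{lines}
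\Ds u(x)=\frac{k_{n,s}}{\Gamma(-s)}\int_{\partial E}\int_{\tau_-}^{\tau_+}\frac{u(x+\tau\theta)}{|\tau|^{1+2s}}\,d\tau\,\mu(d\theta).
\end{equation}
As $z$ tends from above to $\tau\in(0,\tau_+)$, the argument of $1-\tau_+/z$ tends to $\pi$. For $\tau\in(\tau_-,0)$, the argument of $1-\tau_-/z$ tends to $-\pi$. In both cases the other factor has a positive limit, so
\[
\Phi(\tau\pm i0)=e^{\pm i\pi s\operatorname{sgn}\tau}\,|\tau|^{-2s}\,u_s(x+\tau\theta).
\]
The singularities of $\Phi(z)/z$ at $0$ and $\tau_\pm$ have exponents $-1-2s>-1$ and $s>-1$. We may thus collapse the contour onto the slit:
\[
\frac1{2\pi i}\oint p(x+z\theta)\Phi(z)\frac{dz}z=-\frac{\sin\pi s}{\pi}\int_{\tau_-}^{\tau_+}\frac{u(x+\tau\theta)}{|\tau|^{1+2s}}\,d\tau .
\]
As $\Gamma(-s)\Gamma(1+s)=-\pi/\sin\pi s$, this proves \eqref{residue} for $-1<s<0$. So, for these $s$ and all $\phi\in C_c^\infty(E)$,
\[
\int_E pu_s\,\Ds\phi\,dx=\frac{\Gamma(1+s)k_{n,s}}{2\pi i}\int_E\phi(x)\int_{\partial E}\oint p(x+z\theta)\Phi(z)\frac{dz}z\,\mu(d\theta)\,dx .
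\]
Both sides are holomorphic in $\operatorname{Re}s>-1$. On the left, $u_s$ and $\Ds\phi$ are holomorphic in $s$ with values in $L^1$ and $L^\infty$, respectively. On the right, the contour keeps a fixed distance from the slit. The identity therefore holds for all $s>0$, and (F2) makes it pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
By \eqref{series} and \eqref{coef}, $T1=1$, that is, $\Ds u_s=\kappa$ in $E$. Dilation and mollification show that $C_c^\infty(E)$ is dense in $\cH^s_0(E)$, so $u_s$ is a weak solution. The difference $v$ of two weak solutions satisfies $\int|\xi|^{2s}|\widehat v|^2=0$, hence vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
For $\beta>0$ we have $2\beta u_{\beta-1}=(2\beta-x\cdot\nabla)u_\beta$ as distributions. Since $\Ds$ is homogeneous of order $2s$,
\[
2\beta\,\Ds u_{\beta-1}=(2\beta-2s-x\cdot\nabla)\Ds u_\beta .
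\]
In $E$ the right side vanishes for $\beta=s$, and then by induction for $\beta=s-1,s-2,\dots$, as long as $\beta>0$. This settles the case $j<0$.

For $j\ge0$ take $p=w^j$, and put $\zeta:=z+b$ and $D:=w+b^2$. On a large circle the integrand in \eqref{residue} equals
\[
(-1)^j\zeta^{2j-1}(1-D\zeta^{-2})^{s+j}(1-b\zeta^{-1})^{-2s-1}.
\]
Its coefficient of $\zeta^{-1}$ is $\sum_{k=0}^j(-1)^k\binom{s+j}{j-k}\frac{(2s+1)_{2k}}{(2k)!}D^{j-k}b^{2k}$. This gives \eqref{powers}, because
\[
\frac{(2s+1)_{2k}}{(2k)!}=\frac{(s+\frac12)_k\,(s+1)_k}{(\frac12)_k\,k!}
\qquad\text{and}\qquad
\binom{s+j}{j-k}\frac{(s+1)_k}{k!}=\binom{s+j}j\binom jk .
\]
Finally, $b^2\le Ax\cdot x$, so the top-degree parts of all summands have the sign $(-1)^j$, and the degree is exactly $2j$.
\end{proof}

\begin{remark}
Although we do not need it, the formula for arbitrary $\beta>-1$ in \cite[Theorem 3.2]{AJS} also follows from \eqref{lines}. Let $v:=b/\sqrt D$ and substitute $\tau+b=\sqrt D\,\frac{v+\zeta}{1+v\zeta}$. For $u=u_\beta$ and $s<0$, the inner integral becomes
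\[
D^{\beta-s}(1-v^2)^{\beta-2s}\int_{-1}^1\frac{(1-\zeta^2)^\beta\,(1+v\zeta)^{2s-2\beta-1}}{|\zeta|^{1+2s}}\,d\zeta .
\]
Expanding in $v$ shows that the last integral is $B(-s,\beta+1)\,\hf(\beta-s+\frac12,-s;\frac12;v^2)$. Euler's transformation and the same continuation in $s$ then give, for all $s>0$,
\[
\Ds u_\beta=\frac{k_{n,s}\Gamma(1+\beta)}{\Gamma(1+\beta-s)}\int_{\partial E}D^{\beta-s}\,\hf\big(s+\tfrac12,s-\beta;\tfrac12;\tfrac{b^2}{D}\big)\,d\mu\qquad\text{in }E.
\]
\end{remark}

\subsection{Quadratic weights}

From now on $E=E_a$. Write $x=(x',x_n)$ and use the coordinates $y:=(x',\sqrt a\,x_n)$ and $\omega:=(\theta',\sqrt a\,\theta_n)$. Then $E_a$ becomes the unit ball, $|\omega|=1$, $b=y\cdot\omega$, and $w=1-|y|^2$. The measure $\mu$ is even in each $\omega_i$.

Let $p(y)$ have degree at most two, and let its quadratic part $p_2$ contain no mixed terms. Multiply $p(y+z\omega)=p+z\,\omega\cdot\nabla p+z^2p_2(\omega)$ by \eqref{series} and average the constant term. The result is
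\begin{equation}\label{quad}
Tp=p+2s\sum_{i=1}^n\av{\omega_i^2}\,y_i\partial_ip+2s(s-1)\sum_{i=1}^n\av{p_2(\omega)\omega_i^2}\,y_i^2-s\av{p_2(\omega)}\,w .
\end{equation}

\section{Counterexamples to positivity preserving properties}\label{sec:ce}

Let $s>1$ and set
\[
m:=\frac1{(2s-1)a},\qquad M_2:=\av{\omega_1^2},\qquad M_4:=\av{\omega_1^4},\qquad
K_s:=\begin{cases}\dfrac{3(2s-1)}{2s-3},&s>\frac32,\\[2mm]+\infty,&s\le\frac32.\end{cases}
\]
By Lemma~\ref{lem}, as $a\to\infty$,
\begin{equation}\label{moments}
M_2/m\to1,\qquad M_4/m^2\to K_s,\qquad \av{\omega_1^{2j}|\omega'|^2}=o(m^j)\quad\text{for integers }0\le j\le s.
\end{equation}
All error terms below refer to this limit and are uniform in $|y|\le1$.

The idea is as follows. The direction $\omega$ concentrates at $\pm e_n$, so $Tp$ is close to $t^2$, where $t:=1-y_1$. The sign is in doubt only where $t$ is of order $m$. There $Tp$ is essentially a quadratic form in $(t,m)$ plus a transversal term. We choose $\delta$ to make the transversal term nonnegative, and $\gamma$ to complete the square.

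\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Let $\rho:=y_2^2+\dots+y_n^2$. Then $w=2t-t^2-\rho$, and $y_n^2\le\rho\le2t$ in the ball. Formula \eqref{quad} gives
\begin{equation}\label{exact}
\begin{aligned}
Tt&=t-2sM_2y_1,\\
T(t^2)&=t^2-4sM_2ty_1+2s(s-1)\textstyle\sum_i\av{\omega_1^2\omega_i^2}y_i^2-sM_2w,\\
T\rho&=\rho+4s\textstyle\sum_{i\ge2}\av{\omega_i^2}y_i^2+2s(s-1)\sum_i\av{(1-\omega_1^2)\omega_i^2}y_i^2-s(1-M_2)w .
\end{aligned}
\end{equation}
Fix $0<K<K_s$. By \eqref{moments}, for large $a$ we have
\[
Km^2\le M_4=o(m),\qquad \av{\omega_1^2\omega_n^2}=m+o(m),\qquad \av{|\omega'|^2}=o(1).
\]
In $T(t^2)$ discard the nonnegative summands with $1<i<n$. Since $mt^2$ and $m^2t$ are $o((t+m)^2)$, we obtain, up to errors $o((t+m)^2)$,
\begin{align*}
m\,Tt&=mt-2sm^2,\\
T(t^2)&\ge t^2-6smt+2s(s-1)Km^2+sm\big(\rho+2(s-1)y_n^2\big),\\
m\,T\rho&=-2smt+2s(s-1)m^2+(s+1)m\big(\rho+2sy_n^2\big).
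\end{align*}

The polynomial in the statement is $p=t^2+2s(1-d)mt-dm\rho$, with $d:=\frac{s(2s-1)}{(s+1)(2s+1)}$. Adding the three lines with these weights yields
\[
Tp\ge(t-2sm)^2+2s\big[(s-1)K+(s+1)d-4s\big]m^2+\frac{2s}{2s+1}\,m\,(\rho-y_n^2)-o((t+m)^2).
\]
For $p=t^2$ the second line alone yields
\[
Tp\ge(t-3sm)^2+s\big[2(s-1)K-9s\big]m^2-o((t+m)^2).
\]
If $s\le\frac32$, both square brackets are positive for large $K$. If $s>\frac32$, their values at $K=K_s$ are
\[
\frac{3+12s-4s^2}{(2s-3)(2s+1)}\qquad\text{and}\qquad\frac{3(2-s)(2s+1)}{2s-3},
\]
which are positive for $s<\frac32+\sqrt3$ and for $s<2$, respectively. In each case of the theorem we can thus fix $K<K_s$ so that the bracket is positive.

The first two terms of the lower bound then form a positive definite quadratic form in $(t,m)$, which absorbs the error. Hence $Tp\ge\eps_0a^{-2}$ for $a>a_0$, with some $\eps_0\in(0,1)$, and
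\[
\Ds U_\eps=\kappa(Tp-\eps)\ge\kappa(\eps_0a^{-2}-\eps).
\]
Finally, $p(e_1)=0<\eps<1\le p(0)$, so $U_\eps$ is negative near $e_1$ and positive at the origin.
\end{proof}

\begin{remark}\label{rem:dep}
For arbitrary $\gamma,\delta\ge0$ and $\eps>0$, \eqref{exact} gives
\[
T(p-\eps)(e_1)=2s(s-1)M_4-2s\gamma M_2-2s(s-1)\delta(M_2-M_4)-\eps .
\]
If $\Ds U_\eps\ge0$ in $E_a$, this number is nonnegative by continuity. Since $M_2\to0$ and $M_4=o(M_2)$, it follows that $\eps$, $\gamma$, and $\delta$ must all tend to $0$ as $a\to\infty$.
\end{remark}

\subsection{Arbitrary order}

For larger $s$ we place the negative part of the function near $e_n$ instead of $e_1$. We use a rational weight whose poles lie just outside the ellipsoid. In \eqref{residue} these poles contribute with a favourable sign.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:quadratic} we may assume $s\ge2$. Put $r:=1+a^{-3}$ and
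\[
h(y):=\frac{y_1^4}{r^2-y\cdot y}.
\]
The denominator of $h(y+z\omega)$ is $(z_+-z)(z-z_-)$, with $z_-<\tau_-$ and $z_+>\tau_+$. The residues of $h(y+z\omega)\Phi(z)/z$ at these points are
\[
-\frac{(y_1+z_\pm\omega_1)^4\,\Phi(z_\pm)}{(z_+-z_-)\,|z_\pm|}\le0 .
\]
Moving the contour in \eqref{residue} to infinity therefore gives $Th\ge\av{[z^0]\,h(y+z\omega)\Phi(z)}$. The Laurent coefficient is a polynomial in $(r,y,\omega)$ that does not otherwise involve $a$, so we may set $r=1$ at the cost of $O(m^3)$. Thus $Th\ge R-O(m^3)$, where
\begin{align*}
R&:=-\Big\langle[z^2]\,(y_1+z\omega_1)^4\Big(1+\frac{2b}z-\frac w{z^2}\Big)^{s-1}\Big\rangle\\
&\phantom{:}=-\big(6M_2+8(s-1)M_4\big)y_1^2-2(s-1)(s-2)\textstyle\sum_i\av{\omega_1^4\omega_i^2}y_i^2+(s-1)M_4w .
\end{align*}
Let $V:=w-2sy_n^2$. By \eqref{quad} and \eqref{moments}, up to errors $o(my_1^2+m^2)$,
\begin{align*}
R&=-6my_1^2+(s-1)K_sm^2(V+4y_n^2), & m^2\,Tw&=(s+1)m^2V,\\
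m\,T(y_1^2)&=my_1^2-sm^2(V+2y_n^2), & m^2\,T(1-|y'|^2)&=m^2\big(V+(2s+1)y_n^2\big).
\end{align*}
The decisive inequality is
\[
4(s-1)K_s=12s+\frac{12}{2s-3}>12s .
\]
It allows us to fix $\alpha>6$ and $\sigma>0$ with $2s\alpha+(2s+1)\sigma=4(s-1)K_s$. Define $\lambda$ by $(s+1)\lambda=s\alpha+\sigma-(s-1)K_s$, and set
\[
q:=\alpha my_1^2+m^2\Big(\lambda w-\sigma(1-|y'|^2)+\frac\sigma2\Big).
\]
In $R+Tq$ the terms in $y_n^2$ and in $V$ cancel. Hence, for large $a$,
\[
T(h+q)\ge(\alpha-6)my_1^2+\frac\sigma2m^2-o(my_1^2+m^2)\ge\frac\sigma4m^2 .
\]

Fix such an $a$. The polynomials $h_\ell:=y_1^4\sum_{k=0}^\ell r^{-2k-2}(y\cdot y)^k$ converge to $h$ uniformly on a complex neighbourhood of the closed ball. By \eqref{residue}, $Th_\ell\to Th$ uniformly in the ball. So $P:=h_\ell+q$ satisfies $TP>0$ for large $\ell$. Moreover $P(e_n)=-\sigma m^2/2<0$ and $P(e_1)>0$, so $Pu_s$ changes sign.
\end{proof}

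\appendix
\section{Asymptotic behavior of the moments}

\begin{lemma}\label{lem}
The relations \eqref{moments} hold for every $s>1$.
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\R^n$ and $N:=G_n^2+|G'|^2/a$, so that $G/\sqrt{aN}\in\partial E_a$. In the polar coordinates used for \eqref{lines}, the weight $N^s$ times the Gaussian density has the radial integral
\[
\text{const}\cdot\int_0^\infty\tau^{n+2s-1}e^{-\tau^2|\theta|^2/2}\,d\tau=\text{const}\cdot|\theta|^{-n-2s}.
\]
Hence $\av f=\Ex\big[f(G/\sqrt{aN})\,N^s\big]/\,\Ex[N^s]$. As $a\to\infty$, $N$ decreases to $G_n^2$, and $N\le|G|^2$ for $a\ge1$. By dominated convergence if $j\le s$, and by monotone convergence otherwise,
\[
a^j\av{\omega_1^{2j}}=\frac{\Ex[G_1^{2j}N^{s-j}]}{\Ex[N^s]}\longrightarrow\frac{\Ex[G_1^{2j}]\;\Ex|G_n|^{2s-2j}}{\Ex|G_n|^{2s}} .
\]
We have $\Ex|G_n|^{c+2}=(c+1)\Ex|G_n|^c$ for $c>-1$, and $\Ex|G_n|^c=\infty$ for $c\le-1$. So $j=1,2$ give the first two relations. Inserting $|\omega'|^2$ multiplies the integrand by $|G'|^2/(aN)$, which is at most $1$ and tends to $0$ almost surely. For $j\le s$, dominated convergence gives the third relation.
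\end{proof}

\end{document}
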